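# Extended opers, Benjamin–Ono flows, and Yang–Yang functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nekrasov–Rosly–Shatashvili correspondence for the $U(N)$ linear quiver gauge theories deformed by the higher Casimirs $\mathrm{Tr}\,\phi^k$. Jeong and Nekrasov asked what replaces the opers when these couplings, the higher times, are switched on. We define an extended oper as a collection of opers on pairs of pants, sewn by the flows of the $\mathfrak{gl}(N)$ Benjamin–Ono hierarchy. We prove that the deformed effective twisted superpotential converges, and that it is the generating function of the variety of extended opers. This holds at weak coupling and generic Coulomb moduli, for any rank, any length of the quiver, and any finite number of higher times, provided the highest one at each node has negative real part. As a consequence, the times and the expectation values of the chiral observables are local Darboux coordinates on the moduli space of flat $SL(N)$-connections.

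## 1 Introduction

The chiral sector of a four-dimensional $\mathcal N=2$ gauge theory is exactly computable. In the $\Omega$-background with parameters $\varepsilon_1,\varepsilon_2$, localization turns the partition function $Z$ into a sum over Young diagrams [1]. The limit
$$W=\lim_{\varepsilon_2\to0}\varepsilon_2\log Z$$
is the effective twisted superpotential. It serves as the Yang–Yang functional of a quantum integrable system [2]. Throughout, we set $\varepsilon_1=1$ and write $\varepsilon=\varepsilon_2$.

### 1.1 The NRS correspondence

For a class-$\mathcal S$ theory, the opers on the underlying Riemann surface form a Lagrangian subvariety of the moduli space of flat connections. Nekrasov, Rosly and Shatashvili [3] conjectured that in suitable Darboux coordinates it is given by
$$\boldsymbol\beta=\partial W/\partial\boldsymbol\alpha .\tag{1.1}$$

Hollands and Kidwai [4] tested a higher-rank version. Jeong and Nekrasov [5] constructed the coordinates for $SL(N)$ on the sphere with two maximal and $r+1$ minimal punctures. They derived (1.1) for $r=1$, $N=2,3$, and outlined the case of higher $N$. More recently, nonlinear integral equations have given direct proofs of the relation between opers and the Yang–Yang functional for the Toda chain of any rank [6] and for the Heun equation [7]. In all these works the microscopic prepotential is quadratic.

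### 1.2 Higher times

The moduli space just mentioned has dimension $2r(N-1)$. The varieties of opers have half that dimension, and they depend on only $r$ gauge couplings. For $N>2$ they therefore cannot fill an open set.

The gauge theory has further parameters, namely the coefficients of $\mathrm{Tr}\,\phi^k$, $k\ge3$, in the prepotential [8]. In section 7 of [5] it was proposed that these *higher times* supply the missing directions. The following questions were left open.

1. What are the *extended opers*, into which the opers deform under the higher times?
2. Does (1.1) hold for them, with the superpotential of the deformed theory?
3. Are the times and the chiral expectation values Darboux coordinates?

To our knowledge these questions have not been answered. We answer them at weak coupling.

### 1.3 The result

Consider the linear quiver with gauge group $U(N)^r$. Its Coulomb moduli are $\mathbf a_1,\dots,\mathbf a_r\in\mathbb C^N$, and its fundamental masses are encoded in $\mathbf a_0,\mathbf a_{r+1}\in\mathbb C^N$. Put
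$$A_i(x)=\prod_{\alpha=1}^N(x-a_{i,\alpha}),\qquad \bar a_i=\frac1N\sum_\alpha a_{i,\alpha}.$$
We keep $\mathbf a_0$, $\mathbf a_{r+1}$ and all $\bar a_i$ fixed. We call $\mathbf a$ *generic* if
$$a_{i,\alpha}-a_{j,\beta}\notin\mathbb Z\quad\text{for }|i-j|\le1,\ (i,\alpha)\ne(j,\beta),\qquad N(\bar a_{j+1}-\bar a_j)\notin\mathbb Z .\tag{1.2}$$

The times of the $i$-th node are the coefficients of a polynomial
$$\varphi_i(x)=\sum_{k=2}^{k_i+1}t_{i,k}\,x^{k-1}=t_{i,2}\,x+h_i(x),\qquad \mathfrak q_i=e^{t_{i,2}},\qquad\kappa_i=e^{t_{i,2}/2}.$$
We call them *admissible* if, for each $i$, either $k_i=1$ or $\operatorname{Re}t_{i,k_i+1}<0$. By *weak coupling* we mean that $\mathbf a$ and the higher times lie near any given generic and admissible values, and that the $|\mathfrak q_i|$ are small enough. The higher times need not be small.

Extended opers, their neck operators $D_i$ and the Hamiltonians $H_k$ are defined in section 4, without reference to gauge theory.

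**Theorem.** *Let $N\ge2$ and $r\ge1$. At weak coupling the following hold.*

*(a) There is a unique extended oper with exponents $\mathbf a$ and times $\mathbf t$ whose neck operators are close to constant-coefficient ones, in the sense of Proposition 2. It depends holomorphically on $(\mathbf a,\mathbf t)$.*

*(b) The superpotential $W(\mathbf a,\mathbf t)$ exists order by order in $\mathfrak q$, and its instanton series converges. Moreover,*
$$\frac{\partial W}{\partial t_{i,k}}=-\frac1k\lim_{\varepsilon\to0}\langle\mathrm{Tr}\,\phi_i^k\rangle=H_k(D_i).$$

*(c) In the coordinates of [5], the monodromy of the extended oper is*
$$\boldsymbol\alpha_{i,\alpha}=a_{i,\alpha}-\bar a_i,\qquad\boldsymbol\beta_{i,\alpha}=\frac{\partial W}{\partial\boldsymbol\alpha_{i,\alpha}}\pmod{2\pi\mathrm i},\qquad\alpha=1,\dots,N-1 .$$

*(d) Suppose all $k_i\ge N-1$, and fix the times with $k>N$. Then $(t_{i,k},H_k(D_i))$, $2\le k\le N$, are local Darboux coordinates on the moduli space of flat connections. The varieties of extended opers are the leaves $\mathbf t=\mathrm{const}$.*

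The identity established in [5] is the case $r=1$, $N=2,3$, $h_1=0$ of part (c).

### 1.4 Outline

The definition of extended opers is suggested by a known fact: the chiral ring acts on the instanton cohomology by the integrals of motion of the quantum $\mathfrak{gl}(N)$ Benjamin–Ono system [10–13]. We therefore insert the corresponding classical flows, which go back to Lebedev and Radul [9], into the necks of the surface. Flat connections that have the oper form along one direction are familiar from $W$-geometry [14], and $W$-moduli were considered as isomonodromic times in [15]. These works motivate the construction, but the proof does not use them.

In sections 2 and 3 we reduce the limit $\varepsilon\to0$ to a system of Bethe equations. Equations of this kind were obtained by saddle point arguments in [16, 17]. We derive them rigorously from the box-adding identity behind the $qq$-characters [18].

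In section 4 we define extended opers, and in section 5 we show that they solve the same Bethe equations. Section 6 recalls the Darboux coordinates. In section 7 we compute the monodromy by a Hamilton–Jacobi argument, in the spirit of the $SL(2)$ discussion in [19]. The appendices contain two technical proofs.

## 2 Extended gauge theory

### 2.1 The partition function

We use the instanton measure of [5]. Write $[w]$ for the character of weight $w$, so that $[w][w']=[w+w']$ and $[w]^*=[-w]$. Put
$$\mathbb E\Big(\sum_wn_w[w]\Big)=\prod_ww^{-n_w},\qquad\mathsf P=(1-[1])(1-[\varepsilon]).$$

A fixed point $\boldsymbol\lambda$ is a collection of partitions $\lambda^{(i,\alpha)}$. The box in row $n$ and column $m$ of $\lambda^{(i,\alpha)}$ has content $c=a_{i,\alpha}+n-1+\varepsilon(m-1)$. Define
$$\mathsf N_i=\sum_\alpha[a_{i,\alpha}],\qquad\mathsf K_i=\sum_{\square\text{ at node }i}[c_\square],\qquad\mathsf S_i=\mathsf N_i-\mathsf P\mathsf K_i,$$
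with $\mathsf K_0=\mathsf K_{r+1}=0$. The measure is
$$\mu_{\boldsymbol\lambda}=\mathbb E\Big(\sum_{i=1}^r\mathsf T_{ii}-\sum_{j=0}^r\mathsf T_{j,j+1}\Big),\qquad\mathsf T_{ij}=\mathsf N_i\mathsf K_j^*+[1+\varepsilon]\,\mathsf N_j^*\mathsf K_i-\mathsf P\,\mathsf K_i\mathsf K_j^* .\tag{2.1}$$

The chiral observables $O_{i,k}=\mathrm{Tr}\,\phi_i^k$ are defined by
$$\mathcal Y_i(x)=\mathbb E(-[x]\mathsf S_i^*)=x^N\exp\Big(-\sum_{k\ge1}\frac{O_{i,k}}{kx^k}\Big).\tag{2.2}$$
In particular $\mathcal Y_0=A_0$ and $\mathcal Y_{r+1}=A_{r+1}$. The times enter through
$$Z^{\rm cl}Z^{\rm inst}=\sum_{\boldsymbol\lambda}\mu_{\boldsymbol\lambda}\exp\Big(-\frac1\varepsilon\sum_{i,k}\frac{t_{i,k}}kO_{i,k}[\boldsymbol\lambda]\Big),\tag{2.3}$$
where $Z^{\rm cl}$ is the term with $\boldsymbol\lambda=\varnothing$. Each box at node $i$ carries a factor $\mathfrak q_i$, so $Z^{\rm inst}$ is a formal power series in $\mathfrak q$. We write $\langle\cdot\rangle$ for the normalized average in (2.3).

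Let $\Phi_i(x)=\sum_kt_{i,k}x^k/k$, and let $\varpi$ be a primitive of $\log\Gamma$. The extended superpotential is $W=W^{\rm cl}+W^{\text{1-loop}}+W^{\rm inst}$, where
$$W^{\rm cl}=-\sum_{i,\alpha}\Phi_i(a_{i,\alpha}),\qquad W^{\rm inst}=\lim_{\varepsilon\to0}\varepsilon\log Z^{\rm inst},$$
$$W^{\text{1-loop}}=\sum_{i=1}^r\sum_{\alpha\ne\beta}\varpi(a_{i,\alpha}-a_{i,\beta})-\sum_{j=0}^r\sum_{\alpha,\beta}\varpi(a_{j+1,\beta}-a_{j,\alpha}).\tag{2.4}$$
For $r=1$, the $\boldsymbol\alpha$-derivatives of (2.4) are those of the $\zeta$-regularized one-loop term in appendix A of [5].

### 2.2 Row variables

For each partition, suppressing the labels $(i,\alpha)$, introduce
$$p_n=\varepsilon(\lambda_n-\lambda_{n+1}),\qquad x_n=a+n-1+\sum_{m\ge n}p_m,\qquad n\ge1 .\tag{2.5}$$
Thus $p_n=x_n+1-x_{n+1}$. The contribution of each row to (2.2) telescopes, and
$$\mathcal Y_i(x;\mathbf p)=\prod_\alpha\Big[(x-x_{i,\alpha,1})\prod_{n\ge1}\frac{x-x_{i,\alpha,n+1}}{x-1-x_{i,\alpha,n}}\Big].\tag{2.6}$$

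We isolate the factors that vanish near $x=a+n-1$ by writing
$$\mathcal Y_i(x)=\frac{x-x_n}{\ell_n(x)}\,y_n(x),\qquad\ell_1=1,\qquad\ell_n(x)=x-1-x_{n-1}\quad(n\ge2).\tag{2.7}$$
By (1.2), $y_n$ is regular and nonzero at $x=a+n-1$, $\mathbf p=0$. With the convention $p_0=-1$, we have $\ell_n(x_n)=-p_{n-1}$ for all $n\ge1$.

## 3 Non-perturbative Dyson–Schwinger equations

### 3.1 Adding a box

Add a box to row $n$ of $\lambda^{(i,\alpha)}$. Its content is $c=x_n$. Mark the quantities of the new configuration by a superscript $+$. The character in (2.1) changes by
$$[-c]\,(\mathsf S_i-\mathsf S_{i-1})+[c+1+\varepsilon]\,(\mathsf S_i^+-\mathsf S_{i+1})^* .$$

The zero weights in the two terms cancel. They correspond to the zero of $\mathcal Y_i$ at $c$ and the pole of $\mathcal Y_i^+$ at $c+1+\varepsilon$. Hence
$$\frac{\mu^+}\mu=-\,\mathcal Y_{i-1}(c)\,\mathcal Y_{i+1}(c+1+\varepsilon)\,\frac{\operatorname{Res}_{x=c}\mathcal Y_i^{-1}}{\operatorname{Res}_{x=c+1+\varepsilon}\mathcal Y_i^+}.$$
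By (2.7), the residues are $-p_{n-1}/y_n(c)$ and $p_n^+\,y_{n+1}^+(c+1+\varepsilon)$. So the summand of (2.3) is multiplied by $p_{n-1}R_n/p_n^+$, where
$$R_n(\mathbf p,\varepsilon)=e^{\frac1\varepsilon\left(\Phi_i(c+1+\varepsilon)-\Phi_i(c+1)-\Phi_i(c+\varepsilon)+\Phi_i(c)\right)}\,\frac{\mathcal Y_{i-1}(c)\,\mathcal Y_{i+1}(c+1+\varepsilon)}{y_n(c)\,y_{n+1}^+(c+1+\varepsilon)} .$$
This is $\mathfrak q_i$ times a $\mathfrak q$-independent function that is regular and nonzero at $\mathbf p=0$, $\varepsilon=0$.

A box can be added to row $n$ exactly when $p_{n-1}\ne0$, and removed exactly when $p_n\neq0$. Therefore, for any function $g(\mathbf p,\varepsilon)$,
$$\langle p_n\,g\rangle=\langle p_{n-1}R_n\,g^+\rangle .\tag{3.1}$$
Here $g^+$ is $g$ with $p_n$ replaced by $p_n+\varepsilon$ and, if $n\ge2$, $p_{n-1}$ replaced by $p_{n-1}-\varepsilon$.

### 3.2 The NS limit

The *Bethe equations* are $p_n=p_{n-1}R_n(\mathbf p,0)$ for all $i,\alpha,n$. Explicitly,
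$$p_n=p_{n-1}\,e^{\varphi_i(x_n+1)-\varphi_i(x_n)}\,\frac{\mathcal Y_{i-1}(x_n)\,\mathcal Y_{i+1}(x_n+1)}{y_n(x_n)\,y_{n+1}(x_n+1)} .\tag{3.2}$$
By a *formal solution* we mean a solution $\mathbf p^*$ in power series in $\kappa=(\kappa_1,\dots,\kappa_r)$ without constant terms, with $p_n^*\to0$ $\kappa$-adically. Equation (3.2) then forces $p_n^*=O(\mathfrak q_i^n)$.

**Proposition 1.** *Let $\mathbf p^*$ be a formal solution. Then every $\mathfrak q$-coefficient of $\langle O_{i,k}\rangle$ is regular at $\varepsilon=0$. The value of $\langle O_{i,k}\rangle$ there is obtained by expanding $\mathcal Y_i(x;\mathbf p^*)$ as in (2.2).*

*Proof.* Fix $M$ and discard all terms of degree greater than $2M$ in $\kappa$. We may then set $p_n=0$ for $n>M$, both in the average and in $\mathbf p^*$.

We claim that for $0\le m\le M+1$ and every $g\in\mathbb C[[\mathbf p,\varepsilon]]$, the following holds modulo degree $2m$: the average $\langle g\rangle$ is regular at $\varepsilon=0$, with value $g(\mathbf p^*,0)$. For $m=0$ there is nothing to prove.

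For the induction step write $g=g(0,\varepsilon)+\sum p_ng_n$, where the sum runs over $i,\alpha,n$. By (3.1),
$$\langle g\rangle=g(0,\varepsilon)+\sum\langle p_{n-1}R_n\,g_n^+\rangle .$$
Each $R_n$ contains a factor $\mathfrak q_i=\kappa_i^2$. So the claim for $m$ shows that, modulo degree $2m+2$, the right side is regular at $\varepsilon=0$. By (3.2), its value is $g(0,0)+\sum p_n^*\,g_n(\mathbf p^*,0)=g(\mathbf p^*,0)$.

Finally, by (2.6), each $O_{i,k}$ is a polynomial in $\mathbf p$. ∎

## 4 Extended opers

### 4.1 Factorization

Let $\theta=z\partial_z$. We use formal pseudodifferential operators $G=\sum_{m\le m_0}g_m(z)\theta^m$, with coefficients holomorphic near a circle centred at $0$. Their product is determined by $g(\theta)z^n=z^ng(\theta+n)$. The *modes* of $G$ are defined by $G=\sum_nz^nG^{[n]}(\theta)$.

We write $G_+$ for the differential part, $G_-=G-G_+$, and $\operatorname{res}G=g_{-1}$. The symbol $\oint$ denotes the zero mode of a function. The functional $\operatorname{Tr}=\oint\operatorname{res}$ is a trace [20].

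An operator $D=\theta^N+v_1\theta^{N-1}+\dots+v_N$ has a unique factorization
$$D=U\,Y(\theta)\,L .\tag{4.1}$$
Here $Y=\theta^N+\cdots$ has constant coefficients. The operators $U-1$ and $L-1$ have negative order, and they contain only positive and only negative modes respectively.

Indeed, the coefficient of $\theta^{N-m}$ in (4.1) gives the sum of the $m$-th subleading coefficients of $U$, $Y$, $L$ in terms of $v_m$ and earlier coefficients. One then separates the positive, zero and negative modes. The coefficients of $U$ extend holomorphically inside the circle, and those of $L$ outside.

Define the Hamiltonians $H_k(D)$ and two series $e(x)$, $f(x)$ in $x^{-1}$ by
$$Y(x)=x^N\exp\sum_{k\ge1}\frac{H_k}{x^k},\qquad U=1+z\,e(\theta)+O(z^2),\qquad L=1+f(\theta)\,z^{-1}+O(z^{-2}).\tag{4.2}$$

### 4.2 The flows

For any variation of $D$,
$$U^{-1}\delta D\,L^{-1}=U^{-1}\delta U\,Y+\delta Y+Y\delta L\,L^{-1}.\tag{4.3}$$
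The three terms are the positive, zero and negative modes of the left side. So for a polynomial $\varphi(x)=\sum t_kx^{k-1}$,
$$\sum_kt_k\,\delta H_k=\operatorname{res}(\varphi\,Y^{-1}\delta Y)=\operatorname{Tr}(X\,\delta D),\qquad X=L^{-1}\varphi(\theta)Y^{-1}U^{-1}.\tag{4.4}$$

Note that $XD=L^{-1}\varphi L$ and $DX=U\varphi U^{-1}$. The *flow of $\varphi$* is
$$\partial_sD=DB-(DX)_+D=(DX)_-D-D(XD)_-,\qquad B=(XD)_+ .\tag{4.5}$$
The two expressions show that the right side is a differential operator of order less than $N$. The first one is the compatibility condition of the linear system
$$D\psi=0,\qquad\partial_s\psi=-B\psi .\tag{4.6}$$

The operator $(DX)_-$ has only positive modes, and $(XD)_-$ has only negative ones. Comparing (4.5) with (4.3) gives $\partial_sY=0$ and $\partial_sU=(U\varphi U^{-1})_-U$. Taking the first mode of the latter, we obtain
$$\partial_sY=0,\qquad\partial_se(x)=-\big[(\varphi(x+1)-\varphi(x))\,e(x)\big]_- .\tag{4.7}$$

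**Remarks**

- The flows (4.5) form the periodic $\mathfrak{gl}(N)$ Benjamin–Ono hierarchy, the infinite-depth limit of the hierarchy of [9]. For $N=1$ and $D=\theta-v$, one finds the Benjamin–Ono Hamiltonian $H_3=-\oint(\tfrac13v^3+\tfrac12v|\theta|v)$.
- For $\varphi=t_2x$ we have $B=t_2\theta$, and the flow is the rescaling $D(s;z)=D(0;e^{-st_2}z)$. Rescalings commute with all the flows.

### 4.3 Sewing

For $j=0,\dots,r$, let the pair of pants $P_j$ be the region $|\kappa_j|\le|z|\le|\kappa_{j+1}|^{-1}$, punctured at $z=1$. Here $\kappa_0=\kappa_{r+1}=0$, so $P_0$ is also punctured at $0$, and $P_r$ at $\infty$.

The $i$-th *neck* is the cylinder swept out by the circles $|z|=|\kappa_i|^{2s-1}$, $0\le s\le1$. It joins the outer boundary of $P_{i-1}$ to the inner boundary of $P_i$. The resulting surface is a sphere with $r+3$ punctures.

**Definition.** An *extended oper* with times $\mathbf t$ consists of the following data.

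1. On each $P_j$, an operator $\widehat D_j=(1-z)\theta^N+\cdots$ whose coefficients are holomorphic on $P_j\cup\{1\}$. We put
$$D_j^{\rm in}=(1-z)^{-1}\widehat D_j,\qquad D_j^{\rm out}=\widehat D_j\,(1-z)^{-1}.\tag{4.8}$$
We require $D_0^{\rm in}$ to be holomorphic at $0$ with value $A_0(\theta)$, and $D_r^{\rm out}$ to be holomorphic at $\infty$ with value $A_{r+1}(\theta)$.

2. On each neck, a trajectory $D_i(s)$ of the flow of $\varphi_i$, with
$$D_i(0)=D_{i-1}^{\rm out},\qquad D_i(1)=D_i^{\rm in}.$$

These data define a local system of rank $N$. Its sections solve $\widehat D_j\psi=0$ on $P_j$, and (4.6) on the necks. A section $\psi$ on $P_j$ is glued to $\psi$ on the inner neck and to $(1-z)\psi$ on the outer neck.

The extended oper *has exponents* $\mathbf a$ if each $D_i(s)$ has Floquet solutions of the form $z^{a_{i,\alpha}}\times(\text{single-valued})$. On the $i$-th neck we also use the coordinate $w=\kappa_i^{1-2s}z$. In this coordinate the flow of $\varphi_i$ becomes the flow of $h_i$.

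**Proposition 2.** *At weak coupling there is a unique extended oper with exponents $\mathbf a$ whose neck operators, written in $w$, are close to $A_i(\theta)$ in the norm of appendix A. These operators are holomorphic for $\frac12<|w|<2$. They depend holomorphically on $\mathbf a$, the higher times and $\kappa$, including $\kappa=0$, and*
$$D_i(s)=A_i(\theta)+O(\kappa),\qquad D_i^{[n]}(s)=O(\kappa^{|n|}).\tag{4.9}$$
*As $\kappa\to0$, $\widehat D_j$ tends to $A_j(\theta)-zA_{j+1}(\theta+1)$, uniformly on compact subsets of $\mathbb C^\times$.*

Here $O(\kappa^m)$ refers to the total degree. The proof is in appendix A. This gives part (a) of the theorem.

**Remarks**

- If all $h_i=0$, the necks only rescale $z$. The $\widehat D_j$ then glue, up to scalar gauge transformations, into an ordinary Fuchsian oper with two maximal and $r+1$ minimal punctures.
- The factor $1-z$ in the gluing is single-valued, but it cannot be dropped, because the higher flows do not commute with scalar gauge transformations.

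## 5 Extended opers and the chiral ring

Let $Y_i$ be the middle factor of $D_i(s)$. It is independent of $s$ by (4.7). Put $Y_0=A_0$ and $Y_{r+1}=A_{r+1}$. We show that $Y_i$ is the limit of the observable $\mathcal Y_i$.

### 5.1 Crossing a puncture

On the two boundary circles of $P_j$, factorize $D_j^{\rm in}=UY_jL$ and $D_j^{\rm out}=\tilde UY_{j+1}\tilde L$. For $j=0$ we use a small inner circle, and then $L=1$. For $j=r$ we use a large outer circle, and then $\tilde U=1$.

The operator $\tilde U^{-1}\widehat D_jL^{-1}$ is holomorphic on the whole annulus, so its modes can be computed on either circle. It equals
$$\tilde U^{-1}(1-z)\,U\,Y_j\quad\text{on the inner circle},\qquad Y_{j+1}\tilde L\,(1-z)\,L^{-1}\quad\text{on the outer circle}.$$
Equating the modes $1$ and $0$ of these expressions gives
$$e(x)-\tilde e(x)=1-\frac{Y_{j+1}(x+1)}{Y_j(x)},\qquad\tilde f(x)-f(x-1)=1-\frac{Y_j(x)}{Y_{j+1}(x)} .$$

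Let $e_i(x;s)$ and $f_i(x;s)$ be the series (4.2) of $D_i(s)$ in the coordinate $w$. Since $z=w/\kappa_i$ at $s=0$ and $z=\kappa_iw$ at $s=1$, these relations become
$$\begin{aligned}e_i(x;1)&=\kappa_i\Big(1+\kappa_{i+1}e_{i+1}(x;0)-\frac{Y_{i+1}(x+1)}{Y_i(x)}\Big),\\f_i(x;0)&=\kappa_i\Big(1+\kappa_{i-1}f_{i-1}(x-1;1)-\frac{Y_{i-1}(x)}{Y_i(x)}\Big).\end{aligned}\tag{5.1}$$

### 5.2 The Bethe equations

We now pass to Taylor series in $\kappa$. Let $\mathcal O_b$ be the ring of power series in $\kappa$ whose coefficients are germs of holomorphic functions at $x=b$. The next lemma is proved in appendix B.

**Lemma 3.** *Each Taylor coefficient of $Y_i$, $e_i$, $f_i$ is a rational function with poles only in $\bigcup_\alpha(a_{i,\alpha}+\mathbb Z)$. There are power series $p^*_{i,\alpha,n}$ without constant terms, tending to zero $\kappa$-adically as $n\to\infty$, such that*
$$Y_i(x)=\mathcal Y_i(x;\mathbf p^*).\tag{5.2}$$
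*Moreover, for $b=a_{i,\alpha}+n-1$ with $n\ge1$, and for every $s$,*
$$\ell_n(x)\,\big(Y_i(x+1)+e_i(x;s)\,Y_i(x)\,f_i(x;s)\big)\in\mathcal O_b .\tag{5.3}$$

Fix such a point $b$, and put $\xi(x)=h_i(x+1)-h_i(x)$. By (4.7),
$$\partial_s\big(e^{s\xi}e_i\big)=e^{s\xi}\,[\xi e_i]_+,$$
which is entire in $x$. Hence $e_i(x;0)\equiv e^{\xi(x)}e_i(x;1)$ modulo $\mathcal O_b$.

By (1.2) and the lemma, all quantities in (5.1) belonging to the nodes $i\pm1$ lie in $\mathcal O_b$. Therefore
$$e_i(x;0)\equiv-\kappa_ie^{\xi(x)}\frac{Y_{i+1}(x+1)}{Y_i(x)},\qquad f_i(x;0)\equiv-\kappa_i\frac{Y_{i-1}(x)}{Y_i(x)}\pmod{\mathcal O_b}.$$
Substitute this into (5.3) at $s=0$. Since $\ell_nY_i\in\mathcal O_b$, we obtain
$$\ell_n(x)\Big(Y_i(x+1)+e^{\varphi_i(x+1)-\varphi_i(x)}\,\frac{Y_{i-1}(x)\,Y_{i+1}(x+1)}{Y_i(x)}\Big)\in\mathcal O_b .\tag{5.4}$$

Multiply (5.4) by $x-x_n$, use (2.7), and set $x=x_n$. After division by the unit $y_{n+1}(x_n+1)$, this gives
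$$p_{n-1}^*\big(p_n^*-p_{n-1}^*R_n(\mathbf p^*,0)\big)=0 .$$
The ring $\mathbb C[[\kappa]]$ is a domain, $p_0^*=-1$, and $R_n$ is $\mathfrak q_i$ times a unit. By induction, every $p_n^*$ is nonzero and the second factor vanishes. So $\mathbf p^*$ is a formal solution of (3.2).

### 5.3 The superpotential

Proposition 1 and (5.2) now give, order by order in $\mathfrak q$,
$$-\frac1k\lim_{\varepsilon\to0}\langle O_{i,k}\rangle=H_k(D_i),\qquad k\ge1 .\tag{5.5}$$
By (2.3),
$$\frac\partial{\partial t_{i,k}}\,\varepsilon\log(Z^{\rm cl}Z^{\rm inst})=-\frac1k\langle O_{i,k}\rangle .$$

The series $\varepsilon\log Z^{\rm inst}$ has no constant term. So the case $k=2$ shows that all its coefficients are regular at $\varepsilon=0$, and that
$$\mathfrak q_i\frac{\partial W^{\rm inst}}{\partial\mathfrak q_i}=H_2(D_i)+\frac12\sum_\alpha a_{i,\alpha}^2 .$$
The right side is holomorphic at $\kappa=0$ by Proposition 2. Hence $W^{\rm inst}$ converges, locally uniformly in the other parameters.

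The coefficients of $\varepsilon\log Z^{\rm inst}$ are jointly holomorphic in $\varepsilon$ and the higher times, so the limit commutes with the time derivatives. Thus $\partial W/\partial t_{i,k}=H_k(D_i)$, which proves part (b).

**Remarks**

- Formula (5.5) expresses every chiral expectation value as an explicit polynomial functional of the coefficients of the oper. Without higher times, relations between accessory parameters and chiral observables were studied in [5, 21].
- The first step of (3.2) gives
$$W^{\rm inst}=-\sum_{i,\alpha}e^{\varphi_i(x+1)-\varphi_i(x)}\frac{A_{i-1}(x)\,A_{i+1}(x+1)}{A_i'(x)\,A_i(x+1)}\bigg|_{x=a_{i,\alpha}}+O(\mathfrak q^2).$$

## 6 Darboux coordinates

### 6.1 The pairs of pants

Write $D_j^{\rm in}\psi=0$ as a system $\theta\Psi=\mathcal A\Psi$ for the column $(\psi,\theta\psi,\dots,\theta^{N-1}\psi)$. The companion matrix $\mathcal A$ has a simple pole at $z=1$, and its residue $\mathcal A_*$ is supported in the last row.

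By Abel's formula for the Wronskian, and by continuity from $\kappa=0$, $\oint\operatorname{tr}\mathcal A$ equals $N\bar a_j$ on the inner circle and $N\bar a_{j+1}-N$ on the outer one. So $\operatorname{tr}\mathcal A_*=N(\bar a_{j+1}-\bar a_j-1)$, which is fixed and is not an integer.

Consequently there are $N-1$ independent solutions holomorphic at $z=1$, and one singular solution
$$\chi_j=(1-z)^{N(\bar a_{j+1}-\bar a_j)-1}\,\big(1+O(1-z)\big).$$
The monodromy at $z=1$ is $g=1+\chi_j\otimes\eta$ for some covector $\eta$.

Let $M$ be the monodromy on the inner circle. Its eigenvalues $m_\alpha=e^{2\pi\mathrm ia_{j,\alpha}}$ are distinct. Decompose $\chi_j=\sum_\alpha\chi^{(\alpha)}$ along its eigenspaces. The outer monodromy is conjugate to $Mg$, so
$$\prod_\alpha\frac{\zeta-e^{2\pi\mathrm ia_{j+1,\alpha}}}{\zeta-m_\alpha}=\frac{\det(\zeta-Mg)}{\det(\zeta-M)}=1-\sum_\alpha\frac{m_\alpha\,\eta(\chi^{(\alpha)})}{\zeta-m_\alpha}.$$
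By (1.2), all the poles on the left are present. Hence the numbers $\eta(\chi^{(\alpha)})$ are nonzero and are determined by the exponents.

We conclude that *the Floquet components of $\chi_j$ form a basis of solutions, in which the monodromy on $P_j$ depends only on $\mathbf a$.* The same argument applies at the outer end. The two bases are related by a matrix that depends only on $\mathbf a$.

### 6.2 The coordinates

Continue $\chi_{i-1}$ from $\log z=0$ into $\operatorname{Re}\log z>0$, and $\chi_i$ from $\log z=0$ into $\operatorname{Re}\log z<0$. Transport both to the $i$-th neck as functions of $\log z$. This fixes a path between the two punctures. For ordinary opers with $t_{i,2}$ real, it is the straight segment.

In a Floquet basis $\psi_\alpha$ of (4.6), write
$$(1-z)\chi_{i-1}=\sum_\alpha c_\alpha^L\,\psi_\alpha,\qquad\chi_i=\sum_\alpha c_\alpha^R\,\psi_\alpha,\qquad e^{\tilde\beta_{i,\alpha}}=c_\alpha^L/c_\alpha^R .$$
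After a twist by a fixed rank-one local system, the monodromy lies in $SL(N)$. Its coordinates are
$$\boldsymbol\alpha_{i,\alpha}=a_{i,\alpha}-\bar a_i,\qquad\boldsymbol\beta_{i,\alpha}=\tilde\beta_{i,\alpha}-\tilde\beta_{i,N},\qquad\alpha=1,\dots,N-1 .\tag{6.1}$$
In particular $\partial/\partial\boldsymbol\alpha_{i,\alpha}=\partial/\partial a_{i,\alpha}-\partial/\partial a_{i,N}$.

These are the coordinates of section 5.1 of [5]. The distinguished eigenvector $E_j$ of that paper is our $\chi_j$, its eigenbasis $E_{i-1}^{(\alpha)}$ is our $\psi_\alpha$, and its $z$ is our $1/z$.

It is shown there that $(\boldsymbol\alpha,\boldsymbol\beta)$ are local coordinates in which the symplectic form is a constant multiple of $\sum d\boldsymbol\alpha\wedge d\boldsymbol\beta$. We use this fact only in section 7.3.

## 7 Monodromies and generating functions of extended opers

### 7.1 Variation of the times

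Let $\partial=\partial/\partial t_{i_0,k}$ at fixed $\mathbf a$. Let $\delta$ be a constant vector field in $\boldsymbol\alpha$ at fixed $\mathbf t$. We prove that
$$\sum_{i,\alpha}\partial\tilde\beta_{i,\alpha}\,\delta a_{i,\alpha}=\delta H_k(D_{i_0}).\tag{7.1}$$

If a fundamental matrix $\Psi$ has monodromy independent of $\mathbf t$, then $V=\partial\Psi\,\Psi^{-1}$ is single-valued. It satisfies
$$\theta V=\partial\mathcal A+[\mathcal A,V].\tag{7.2}$$
We follow the quantity
$$I(V)=\oint\operatorname{tr}(V\,\delta\mathcal A)$$
from one end of the surface to the other. It is unchanged by parameter-independent gauge transformations, such as $\psi\mapsto(1-z)\psi$.

**The pairs of pants.** On $P_j$ take either basis of section 6.1. Both give the same matrix $V_j$.

At a puncture the system is Fuchsian and non-resonant. In a local coordinate $u$ we therefore have $\Psi=G(u)u^JC$, with $G$ holomorphic and invertible and $J$ a fixed diagonal matrix. Since the monodromy is constant, $\partial C\,C^{-1}$ commutes with $e^{2\pi\mathrm iJ}$, and hence with $J$. So $V_j$ is holomorphic at the punctures.

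At $z=1$ write $\mathcal A_*=\mathsf e_N\otimes\rho$, where $\mathsf e_N$ is the last basis vector and $\rho\neq0$. The residue of (7.2) gives $\partial\mathcal A_*=[V_j(1),\mathcal A_*]$. This forces $V_j(1)\mathsf e_N$ to be a multiple of $\mathsf e_N$. Hence $\operatorname{tr}(V_j(1)\,\delta\mathcal A_*)$ is a multiple of $\delta\operatorname{tr}\mathcal A_*=0$.

It follows that $I(V_j)$ takes the same value $I_j$ on both boundary circles. At the maximal punctures $\delta\mathcal A$ vanishes, so $I_0=I_r=0$.

**The necks.** Write (4.6) as $\theta\Psi=\mathcal A\Psi$, $\partial_s\Psi=-\mathcal B\Psi$. Then
$$\partial_s\mathcal A=-\theta\mathcal B+[\mathcal A,\mathcal B],\qquad\partial_sV=-\partial\mathcal B-[\mathcal B,V].$$
Using (7.2) and integrating by parts once, we find
$$\partial_sI(V)=\oint\operatorname{tr}(\partial\mathcal A\,\delta\mathcal B-\delta\mathcal A\,\partial\mathcal B).\tag{7.3}$$

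Only the last row of $\mathcal A$ varies, so only the last column of $\mathcal B$ matters. Number the rows by $m=0,\dots,N-1$. Row $m$ of $\mathcal B$ is the remainder of $\theta^mB$ modulo left multiples of $D$. Its last entry is
$$\operatorname{res}(\theta^mBD^{-1})=\operatorname{res}(\theta^mX),$$
because $X-BD^{-1}=(XD)_-D^{-1}$ has order at most $-N-1$.

The last row of $\mathcal A$ consists of minus the coefficients of $D$. So (7.3) and (4.4) give, on the $i$-th neck,
$$\partial_sI(V)=\operatorname{Tr}(\delta D\,\partial X-\partial D\,\delta X)=\partial\operatorname{Tr}(X\delta D)-\delta\operatorname{Tr}(X\partial D)=\delta_{ii_0}\,\delta H_k(D_{i_0}).\tag{7.4}$$

**The twists.** On the $i$-th neck, the Floquet components of $(1-z)\chi_{i-1}$ and of $\chi_i$ give two fundamental matrices. They are related by $\Psi^L=\Psi^Re^{\tilde\beta}$, where $\tilde\beta=\operatorname{diag}(\tilde\beta_{i,\alpha})$. Thus
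$$V^L=V^R+\Psi^R\,\partial\tilde\beta\,(\Psi^R)^{-1}.$$

Write $\Psi^R=Fz^{\mathbf a_i}$, with $F$ single-valued and $\mathbf a_i$ viewed as a diagonal matrix. Then
$$F^{-1}\delta\mathcal A\,F=\theta(F^{-1}\delta F)+[F^{-1}\delta F,\mathbf a_i]+\delta\mathbf a_i .$$
The diagonal part of the zero mode is $\delta\mathbf a_i$. Hence
$$I(V^L)-I(V^R)=\sum_\alpha\partial\tilde\beta_{i,\alpha}\,\delta a_{i,\alpha}.$$

Now $I(V^L)=I_{i-1}$ at $s=0$, and $I(V^R)=I_i$ at $s=1$. Integrating (7.4), we obtain
$$\sum_\alpha\partial\tilde\beta_{i,\alpha}\,\delta a_{i,\alpha}=I_{i-1}-I_i+\delta_{ii_0}\,\delta H_k(D_{i_0}).$$
The sum over $i$ is (7.1).

Since $H_k(D_{i_0})=\partial W$ by part (b), we conclude that *the differences $\boldsymbol\beta_{i,\alpha}-\partial W/\partial\boldsymbol\alpha_{i,\alpha}$ are independent of all the times.*

### 7.2 The weak coupling limit

It remains to evaluate these differences as all $t_{i,2}\to-\infty$. Normalize each Floquet solution so that its single-valued factor has zero mode $1$. This normalization does not depend on the radius of the circle, as long as the circle does not cross $z=1$.

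By Proposition 2, $\widehat D_j$ tends to the hypergeometric operator $A_j(\theta)-zA_{j+1}(\theta+1)$. Its singular solution at $z=1$ is the Meijer function $G^{N,0}_{N,N}$ [22]. Up to a constant, for $|z|<1$ it is the sum of the residues of
$$z^x\prod_\gamma\frac{\Gamma(a_{j,\gamma}-x)}{\Gamma(a_{j+1,\gamma}-x)} .$$
By the symmetry $z\mapsto1/z$, for $|z|>1$ it is, up to a constant, the sum of the residues of
$$z^x\prod_\gamma\frac{\Gamma(1+x-a_{j+1,\gamma})}{\Gamma(1+x-a_{j,\gamma})} .$$

Take the first formula with $j=i$ at $x=a_{i,\alpha}$, and the second with $j=i-1$ at $x=a_{i,\alpha}-1$. Up to factors independent of $\alpha$, the coefficients of the normalized Floquet solutions in $\chi_i$ and in $(1-z)\chi_{i-1}$ tend respectively to
$$\frac{\prod_{\beta\ne\alpha}\Gamma(a_{i,\beta}-a_{i,\alpha})}{\prod_\gamma\Gamma(a_{i+1,\gamma}-a_{i,\alpha})},\qquad\frac{\prod_{\beta\ne\alpha}\Gamma(a_{i,\alpha}-a_{i,\beta})}{\prod_\gamma\Gamma(a_{i,\alpha}-a_{i-1,\gamma})}.$$

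On the neck, by (4.9), the Floquet solutions of (4.6) tend to multiples of $e^{-sh_i(a_{i,\alpha})}w^{a_{i,\alpha}}$. In the coordinate $z$, transport from $s=0$ to $s=1$ therefore multiplies a normalized solution by $e^{-\varphi_i(a_{i,\alpha})}(1+o(1))$. Altogether, up to a factor independent of $\alpha$,
$$e^{\tilde\beta_{i,\alpha}}=e^{-\varphi_i(a_{i,\alpha})}\prod_{\beta\ne\alpha}\frac{\Gamma(a_{i,\alpha}-a_{i,\beta})}{\Gamma(a_{i,\beta}-a_{i,\alpha})}\prod_\gamma\frac{\Gamma(a_{i+1,\gamma}-a_{i,\alpha})}{\Gamma(a_{i,\alpha}-a_{i-1,\gamma})}\;\big(1+o(1)\big).$$

The leading term is $\exp\big(\partial(W^{\rm cl}+W^{\text{1-loop}})/\partial a_{i,\alpha}\big)$, while $W^{\rm inst}\to0$ locally uniformly. The constant differences of section 7.1 thus vanish modulo $2\pi\mathrm i$:
$$\boxed{\ \boldsymbol\beta_{i,\alpha}=\frac{\partial W(\mathbf a,\mathbf t)}{\partial\boldsymbol\alpha_{i,\alpha}}\ }\tag{7.5}$$
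This proves part (c).

### 7.3 The foliation

By (7.5), the extended opers with fixed times form a Lagrangian submanifold with generating function $W$. Now assume $k_i\ge N-1$, and vary $t_{i,2},\dots,t_{i,N}$. We have
$$\frac{\partial\boldsymbol\beta_{i,\alpha}}{\partial t_{j,k}}=-\delta_{ij}\big(a_{i,\alpha}^{k-1}-a_{i,N}^{k-1}\big)+O(\mathfrak q).$$

Up to sign, the determinant of the leading term is the product of the Vandermonde determinants of $\mathbf a_1,\dots,\mathbf a_r$. It is nonzero, so the map $(\boldsymbol\alpha,\mathbf t)\mapsto(\boldsymbol\alpha,\boldsymbol\beta)$ is locally biholomorphic.

Finally, $dW=\sum\boldsymbol\beta\,d\boldsymbol\alpha+\sum H_k(D_i)\,dt_{i,k}$. Applying $d$ gives
$$\sum_{i=1}^r\sum_{\alpha=1}^{N-1}d\boldsymbol\alpha_{i,\alpha}\wedge d\boldsymbol\beta_{i,\alpha}=\sum_{i=1}^r\sum_{k=2}^NdH_k(D_i)\wedge dt_{i,k}.$$
The left side is nondegenerate, so the functions on the right are local coordinates. This proves part (d).

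## 8 Discussion

The gauge coupling and the higher times enter the geometry in the same way. Each is the duration of a Benjamin–Ono flow inserted in a neck. The first flow is a rescaling, and it changes the complex structure. The higher flows deform the gluing of the oper itself. The extended superpotential generates the canonical transformation between the times with their Hamiltonians and the monodromy coordinates, as anticipated in [5].

The result is local. We assume weak coupling, the conditions (1.2), and admissible times. For $N\ge3$, the ordinary opers lie on the boundary of the region covered by part (d); appendix A shows that they are limits of extended opers. We have not studied the continuation of the foliation beyond this region.

We have also not constructed the quantized extended opers at finite $\varepsilon_2$, which were asked for in [5] as well. Our proof avoids them. It would be interesting to derive a quantum version of (4.6) for the surface defect partition functions.

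## Appendix A. Solving the sewing problem

We prove Proposition 2. We work in the coordinate $w$ and, where possible, drop the label of the neck. Let $k=k_i$, and for $k\ge2$ let $\tau$ be the leading coefficient of $h$.

**Spaces.** For $\sigma\ge0$, let $\mathfrak B^\sigma$ be the Banach algebra of series $\sum c_nw^n$ with norm $\sum|c_n|\,2^{|n|}(1+|n|)^\sigma$. Let $\mathfrak E^\sigma$ be the space of operators $\sum_{m=1}^Nv_m\theta^{N-m}$ with $v_m\in\mathfrak B^{\sigma+N-m}$.

We first prescribe the zero mode $A^\circ(\theta)$ of $D(0)$, close to $A(\theta)$. We seek
$$D(s)=A^\circ+d(s),\qquad d\in C([0,1],\mathfrak E^k).$$
Constant-coefficient operators are stationary. So the flow has the form $\partial_sd=\mathcal Ld+\mathcal N(d)$, with $\mathcal L$ linear and $\mathcal N$ at least quadratic. If $h=0$, both terms vanish and the two estimates below are not needed.

**The nonlinear part.** Give $v_m$ weight $m$, and $\theta$ weight $1$. The coefficient of $\theta^{N-m}$ in (4.5) has weight at most $m+k$. It is built from the derivatives $\theta^lv_{m'}$ by products and by projections onto positive, zero or negative modes.

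In a term with at least two factors, each factor has $l+m'\le m+k-1$, so it lies in $\mathfrak B^{1+N-m}$. Thus $\mathcal N$ is a continuous polynomial map $\mathfrak E^k\to\mathfrak E^1$.

**The linear part.** Write
$$d=\sum_{n>0}w^nd_n(\theta)+\sum_{n\ge0}d_{-n}(\theta)\,w^{-n}.$$
To first order, $U=1+\sum_{n>0}w^nd_n/A^\circ$ and $L=1+\sum_{n>0}(d_{-n}/A^\circ)\,w^{-n}$. By (4.5), $\mathcal L$ acts on $d_n$ as $-\Lambda_n$ and on $d_{-n}$ as $\Lambda_n$, where
$$\Lambda_ng=\big(h(\theta+n)-h(\theta)\big)\,g\ \bmod A^\circ(\theta).$$

Put $\theta=ny$. On the modes $\pm n$, $n\geq1$, the norm of $\mathfrak E^\sigma$ is equivalent, uniformly in $n$, to $2^nn^\sigma$ times a fixed norm on polynomials in $y$ of degree less than $N$.

As $n\to\infty$, $n^{-k}\Lambda_n$ tends to multiplication by $\tau((1+y)^k-y^k)$ on $\mathbb C[y]/(y^N)$. The only eigenvalue of this operator is $\tau$, and $\operatorname{Re}\tau<0$. Hence, locally uniformly in the parameters,
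$$\|e^{s\Lambda_n}\|\le Ce^{-csn^k},\qquad n^{k-1}\|e^{s\Lambda_n}\|\le C's^{-1+1/k},\qquad0<s\le1 .\tag{A.1}$$

**The boundary conditions.** By (4.8), the condition on $P_j$ is that, for all $n$,
$$D^{{\rm in},[n]}(\theta)-D^{{\rm in},[n-1]}(\theta)=D^{{\rm out},[n]}(\theta)-D^{{\rm out},[n-1]}(\theta+1).\tag{A.2}$$
Here the modes are taken in $z$, and the common value is $\widehat D_j^{[n]}$.

The equations with $n\ge1$ determine the positive modes of $D^{\rm in}$. Those with $n\le0$ determine the negative modes of $D^{\rm out}$. Both are linear in the remaining modes, with coefficients growing polynomially in $|n|$. At the two ends of the surface, the remaining modes of $D_0^{\rm in}$ and $D_r^{\rm out}$ are those of $A_0$ and $A_{r+1}$.

On passing to $w$, each determined mode acquires a factor $\kappa_i^{|n|}$. Each remaining mode is a $w$-mode times a nonnegative power of some $\kappa_{i'}$. So (A.2) is equivalent to
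$$d_n(1)=b_n,\qquad d_{-n}(0)=b_{-n},\qquad n>0 .$$
Here $b\in\mathfrak E^k$ is an affine function of the unknowns on all necks, with coefficients of norm $O(\kappa)$. It is holomorphic in $\kappa$, and $b_{\pm n}$ is divisible by $\kappa_i^n$. We set $b_0=0$.

**The fixed point.** The sewing problem is now equivalent to
$$\begin{aligned}d_n(s)&=e^{(1-s)\Lambda_n}b_n-\int_s^1e^{(s'-s)\Lambda_n}\,\mathcal N_n(d(s'))\,ds',&&n>0,\\d_{-n}(s)&=e^{s\Lambda_n}b_{-n}+\int_0^se^{(s-s')\Lambda_n}\,\mathcal N_{-n}(d(s'))\,ds',&&n\ge0 .\end{aligned}$$
By (A.1), the integral operators are bounded from $C([0,1],\mathfrak E^1)$ to $C([0,1],\mathfrak E^k)$. For small $\kappa$, the right side is therefore a contraction of a fixed small ball. It has a unique fixed point there, and $d=O(\kappa)$. The fixed point is $C^1$ in $s$ with values in $\mathfrak E^0$, and it solves the flow equation.

The iterates starting from $d=0$ are holomorphic in the parameters, and their $n$-th modes vanish to order $|n|$ at $\kappa=0$. They converge locally uniformly, so the fixed point has both properties.

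The series $\sum z^n\widehat D_j^{[n]}$ converges for $|\kappa_j|/2<|z|<2/|\kappa_{j+1}|$. To see this, use the right side of (A.2) for $n\ge1$ and the left side for $n\le0$. The same formulas give the limit of $\widehat D_j$ as $\kappa\to0$.

**The exponents.** The Floquet exponents of $D_i(s)$ are independent of $s$, by (4.6). They are holomorphic in the parameters, because the multipliers are distinct. At $\kappa=0$ they are the roots of $A_i^\circ$. By the implicit function theorem there is a unique choice $A_i^\circ=A_i+O(\kappa)$ for which the exponents equal $\mathbf a$. ∎

**Remark.** Replace $h$ by $\varrho h$ with $0<\varrho\le1$. The propagators remain uniformly bounded and tend strongly to $1$ as $\varrho\to0$. The integral terms acquire a factor $O(\varrho^{1/k})$. So the contraction is uniform in $\varrho$, and the extended oper tends to the ordinary oper with the same exponents and couplings.

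## Appendix B. The zeros and poles of $Y$

We prove Lemma 3, dropping the label $i$. The argument uses the Toeplitz truncation of $D$. For $N=1$, this is the Lax operator of the Benjamin–Ono equation studied in [23, 24].

**Rationality.** In total degree $m$ in $\kappa$, equation (4.1) determines $U^{(m)}A+Y^{(m)}+AL^{(m)}$ from $D$ and the terms of lower degree. By (4.9) and induction, this expression has only modes $|n|\le m$. Solving for the three unknowns requires only division by integer shifts of $A$. So all their modes are rational, with poles in $\bigcup_\alpha(a_\alpha+\mathbb Z)$.

**Schur complements.** Let $T(x)$ be the compression of $D$ to the span of $w^x,w^{x-1},w^{x-2},\dots$. Its entries are
$$T(x)_{lm}=D^{[m-l]}(x-m)=O(\kappa^{|l-m|}),\qquad l,m\ge0 .$$
Matrices with this decay can be multiplied. If their diagonal entries are invertible, they can be inverted by a geometric series.

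Since $L$ lowers powers of $w$ and $U$ raises them, (4.1) factorizes $T(x)$ into an upper unitriangular, a diagonal and a lower unitriangular matrix. Hence the Schur complement of the block $T(x-1)$ in $T(x)$ is $Y(x)$. The Schur complement of the same block in $T(x+1)$ is
$$\begin{pmatrix}1&e(x)\\0&1\end{pmatrix}\begin{pmatrix}Y(x+1)&0\\0&Y(x)\end{pmatrix}\begin{pmatrix}1&0\\f(x)&1\end{pmatrix}.\tag{B.1}$$

**Local structure.** Let $b=a_\alpha+n-1$. Modulo $\kappa$, the diagonal entries of $T(x)$ are $A(x-m)$. If $n\le0$, they are all units of $\mathcal O_b$, and so is $Y$.

If $n\ge1$, only the entry $m=n-1$ is not a unit. Eliminating all other indices leaves a scalar Schur complement $\Delta_n(x)\in\mathcal O_b$, equal to $A(x-n+1)$ modulo $\kappa$. By Hensel's lemma,
$$\Delta_n(x)=\text{unit}\cdot(x-x_n),\qquad x_n=b+O(\kappa).$$
By block inversion, $\Delta_n(x)\,T(x)^{-1}$ has entries in $\mathcal O_b$.

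Applied to $T(x-1)$, these statements show that $\ell_n(x)\,T(x-1)^{-1}$ has entries in $\mathcal O_b$. So $\ell_n$ times the matrix (B.1) has entries in $\mathcal O_b$. Its upper left entry gives (5.3).

For $n=1$ we have $Y=\Delta_1$. For $n\ge2$, eliminate all indices of $T(x)$ except $0$ and $n-1$. This leaves a $2\times2$ matrix over $\mathcal O_b$, whose diagonal entries are a unit $u$ and $\Delta_{n-1}(x-1)$. Computing its determinant in two ways gives
$$Y(x)\,\Delta_{n-1}(x-1)=u\,\Delta_n(x).$$
In both cases $Y=\text{unit}\cdot(x-x_n)/\ell_n(x)$.

**The product formula.** As $n\to\infty$, $\Delta_n(x+n-1)$ converges $\kappa$-adically in $\mathcal O_{a_\alpha}$. The limit is the scalar Schur complement at $w^x$ of the doubly infinite matrix of $D$. It vanishes at $x=a_\alpha$, because the Floquet solution $w^{a_\alpha}(1+O(\kappa))$ is a null vector of that matrix.

Hence $x_n-n+1\to a_\alpha$. The series $p_n^*=x_n+1-x_{n+1}$ therefore tend to zero, and $x_n=a_\alpha+n-1+\sum_{m\ge n}p_m^*$, as in (2.5).

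The ratio $Y(x)/\mathcal Y(x;\mathbf p^*)$ has rational Taylor coefficients. By the local structure, these have no poles. The ratio tends to $1$ at infinity, so it equals $1$. This proves (5.2). ∎
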